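\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\qd}{{[1]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dip}{\upsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[Left-definite operators with two singular ends]{Inverse spectral theory of left-definite Sturm--Liouville operators with essential spectrum at both endpoints}
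\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Left-definite problems, inverse spectral theory, Camassa--Holm equation}
\subjclass[2020]{Primary 34A55, 34B20; Secondary 30D15, 37K15}

\begin{abstract}
We solve the inverse spectral problem for left-definite Sturm--Liouville problems on the line whose weight has opposite signs near the two endpoints, up to a trace class error. No asymptotics are prescribed, and both endpoints may generate continuous spectrum. We attach one scalar spectral measure to each such problem, show that it determines the coefficients in a stable way, and describe all measures that occur. The resulting bijection linearizes the conservative Camassa--Holm flow on a class of data that need not decay at either end. We also characterize the spectral measures of weights with one turning point.
\end{abstract}

\maketitle

\section{Introduction}

Consider the spectral problem
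\begin{align}\label{eqnDE}
 -f'' + \frac14 f = z\,\omega f + z^2 \dip f
\end{align}
on the real line, where $\omega$ is a real distribution and $\dip$ is a non-negative measure. For $\dip=0$ this is the normal form, under Liouville transforms, of the left-definite equation
\begin{align}\label{eqnSL}
 -(py')' + qy = z\,ry,
\end{align}
in which $p>0$ and $q\geq0$ while $r$ may change sign. The term with $\dip$ is needed to make the inverse problem solvable \cite{EK14,EK16}.

Bennewitz, Brown and Weikard \cite{Be04,BBW08} proved that the spectral measure determines \eqref{eqnSL} when one endpoint is regular. Eckhardt \cite{Ec12} admitted a singular endpoint, provided that there is a solution which is entire in $z$, satisfies the boundary condition there and obeys a growth condition. Existence results came later, on a half-line in \cite{EK16} and on the line in \cite{Ec17,Ec19,EK23,EK24}. All of these works need an endpoint that produces no essential spectrum. This excludes the basic model of singular indefinite Sturm--Liouville theory, $r(x)=\sgn(x)$ on $\R$, whose direct theory is well developed (see for example \cite{KKM09,KWZ04}). For weights tending to the same positive constant at both ends, uniqueness from scattering data was shown in \cite{BBW12}.

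The restriction matters for the Camassa--Holm equation, which has \eqref{eqnDE} with $\omega=u-u_{xx}$ as its isospectral problem. The two half-line Weyl functions always determine the coefficients, but they do not evolve linearly in time. The inverse spectral transforms of Eckhardt and Kostenko \cite{EK23,EK24} require rapid decay at one end. It is pointed out in \cite{EK23} that the inverse theory needed for non-zero asymptotics at both ends is missing.

In this paper we provide such a theory when the two ends have opposite signs. We work with the class $\D$ of coefficients with uniformly locally finite energy for which the negative spectrum on $(0,\infty)$ and the positive spectrum on $(-\infty,0)$ have summable reciprocals. This class contains every uniformly locally finite measure $\omega$ that is non-positive near $-\infty$ and non-negative near $+\infty$, up to a finite signed measure. The two tails may be constant, periodic, random or have no structure at all.

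In general \eqref{eqnDE} then has no Weyl solution that is entire in $z$. Instead we normalize both Weyl solutions at once, by a Wiener--Hopf factorization of the Green's function. This leads to a canonical scalar spectral measure $\rho$. Our main result, Theorem~\ref{thmMain}, says that the map to $\rho$ is a bijection from $\D$ onto the set of all positive Borel measures on $\R$ that vanish near zero and satisfy
\begin{align}\label{eqnAdm}
 \int_\R \prod_j \Bigl(1-\frac{|\lambda|}{\nu_j}\Bigr)^2 d\rho(\lambda)<\infty \quad\text{for some } \nu_j>0 \text{ with } \sum_j\frac1{\nu_j}<\infty.
\end{align}
Every measure of subexponential growth satisfies \eqref{eqnAdm}, whatever its spectral type. The inverse map is H\"older continuous with the optimal exponent $1/2$ (Theorem~\ref{thmStab}). Weights with one turning point correspond to the measures for which an explicit Cauchy operator is a contraction (Theorem~\ref{thmTurn}). Finally, the conservative Camassa--Holm flow on $\D$ is given by
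\begin{align*}
 d\rho_t(\lambda) = \E^{-\frac{t}{2|\lambda|}}\,d\rho(\lambda)
\end{align*}
for all real $t$, through wave breaking (Theorem~\ref{thmCH}). Two non-zero backgrounds of the same sign lead to spectrum of multiplicity two, and they are not covered. The class $\D$ contains the finite signed measures of \cite{ET13}, but it does not contain the full phase spaces of \cite{Ec17,EK23,EK24}.

The closest earlier result is Eckhardt's solution \cite{Ec19} of a coupling problem for entire functions, which was introduced by Eckhardt and Teschl \cite{ET16}. It treats the case when the whole spectrum is discrete with summable reciprocals, and our coupling problem for measures is modelled on it. Uniqueness is obtained in \cite{Ec12,Ec19} from de Branges' ordering theorem, which is not available here. We use instead the function theoretic lemma on which its proof rests \cite{dB68}. Existence follows by approximation with multi-peakons, as in \cite{Ec19,ET13}. The new ingredient there is an a priori estimate (Lemma~\ref{lemApriori}), which replaces the control that a fixed discrete spectrum gives. The factorization of Herglotz--Nevanlinna functions that we use is familiar from the theory of L\'evy processes \cite{Ro83}. Riemann--Hilbert problems with two positive dressing functions appear for the Korteweg--de Vries equation in \cite{DZZ16}.

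We proceed as follows. Section~\ref{secSP} sets up the spectral problem, and Section~\ref{secCP} studies the coupling problem. The spectral measure is constructed in Section~\ref{secSM}, and the inverse problem is solved in Section~\ref{secIP}. The last two sections deal with weights with one turning point and with the Camassa--Holm equation. The appendix lists the facts from function theory that we use.

Let us fix some notation. We write $\R_\pm=\pm(0,\infty)$ and denote by $\M$ the set of positive, locally finite Borel measures on $\R$ that vanish near zero. Let $F$ be analytic on $\C\backslash\R$ and let $\nu$ be a real, locally finite measure on an open set $U\subseteq\R$ that vanishes near zero. We say that $F$ has the \emph{jump} $\nu$ on $U$, and write $[F]=\nu$, if
\begin{align*}
 F(z)-\int_J \frac{\lambda}{\lambda-z}\,d\nu(\lambda)
\end{align*}
extends analytically across $J$ for every open interval $J$ with compact closure in $U$. The jump is unique by Stieltjes inversion. If $A$ is real and analytic across $U$, then $[AF]=A[F]$ on $U$. Finally, $\cN$ is the algebra of functions $F$ that are analytic on $\C\backslash\R$ and satisfy
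\begin{align*}
 \int_0^{2\pi}\ln^+|F(r\E^{\I\vartheta})|\,d\vartheta=o(r),\qquad r\to\infty.
\end{align*}

\section{The spectral problem}\label{secSP}

Let $\B$ be the set of pairs $(u,\mu)$, where $u\in H^1_{\mathrm{loc}}(\R)$ is real and $\mu$ is a Borel measure with
\begin{align*}
 \dip:=\mu-(u^2+u'^2)\,dx\geq0,\qquad \|\mu\|:=\sup_{x\in\R}\mu([x,x+1])<\infty.
\end{align*}
Note that $u$ is then bounded. We set $\omega=u-u''$ and understand \eqref{eqnDE} for $f\in H^1_{\mathrm{loc}}(\R)$ in the sense of distributions. With the quasi-derivative $f^\qd=f'-zu'f$, the equation becomes
\begin{align}\label{eqnSys}
 (f^\qd)'=\Bigl(\frac14-zu+z^2u^2\Bigr)f-zu'f^\qd-z^2f\mu,
\end{align}
and we take $f^\qd$ to be left-continuous. Initial value problems have unique solutions, which are entire in $z$, and the Wronskian $fg^\qd-f^\qd g$ of two solutions is constant; see \cite[Appendix~A]{Ec17}. Let $c(z,\cdot\,)$ and $s(z,\cdot\,)$ be the solutions with $c=s^\qd=1$ and $c^\qd=s=0$ at $x=0$.

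For an open interval $I$, we equip $H^1_0(I)$ with the norm $\|f\|^2=\int_I|f'|^2+\frac14|f|^2$. Point evaluation in $x\in I$ is represented by a function $\delta_x^I$ of norm at most one. For $I=\R$ we drop the index $I$, so that $\delta_x(y)=\E^{-|x-y|/2}$ and $\|\delta_x\|=1$. Since $\int|f|^2d\mu\leq C\|\mu\|\|f\|^2$, the quadratic form
\begin{align*}
 \spr{T_I(f,g)}{(f,g)}=\omega(|f|^2)+2\,\re\int_I fg^\ast\,d\dip
\end{align*}
defines a bounded self-adjoint operator $T_I$ in $H^1_0(I)\oplus L^2(I;\dip)$, which is a compression of $T$. We identify $f$ with $(f,0)$. The spectrum $\Sigma(I)$ of \eqref{eqnDE} on $I$ is the set of those $z$ for which $1-zT_I$ is not invertible. It is real and does not meet $(-\eps,\eps)$ if $\eps\|T\|\leq1$. We abbreviate $\Sigma_\pm=\Sigma(\R_\pm)$.

The Green's function
\begin{align*}
 G_I(z,x,y)=\spr{(1-zT_I)^{-1}\delta^I_y}{\delta^I_x}
\end{align*}
is, as a function of $x$, the solution in $H^1_0(I)$ of \eqref{eqnDE} with a unit point source at $y$. By the spectral theorem,
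\begin{align}\label{eqnGdiag}
 G_I(z,x,x)=\beta^I_x+\int_\R\frac{\lambda}{\lambda-z}\,d\sigma^I_x(\lambda),\qquad \beta^I_x+\sigma^I_x(\R)=\|\delta_x^I\|^2,
\end{align}
with $\beta^I_x\geq0$ and a positive measure $\sigma_x^I$ on $\Sigma(I)$. Thus $zG_I(z,x,x)$ is a non-constant Herglotz--Nevanlinna function, and by polarization $zG_I(z,x,y)$ is a linear combination of Herglotz--Nevanlinna functions.

For $z\notin\Sigma_\pm$ there is a unique solution $\psi_\pm(z,\cdot\,)$ that lies in $H^1$ near $\pm\infty$ and equals one at $x=0$. It depends analytically on $z$, because $\psi_\pm-\delta_0$ solves an inhomogeneous problem in $H^1_0(\R_\pm)$. Writing $\psi_\pm=c+m_\pm s$, we have
\begin{align}\label{eqnGreen}
 G(z,x,y)=\frac{\psi_-(z,x)\psi_+(z,y)}{m_-(z)-m_+(z)},\qquad G_{\R_+}(z,x,y)=s(z,x)\psi_+(z,y)
\end{align}
for non-real $z$ and $x\leq y$, with $x>0$ in the second formula. Statements about the left half-line follow from those about the right one by symmetry.

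\begin{lemma}\label{lemSpec}
The set $\Sigma(I)$ is the closure of the union of the supports of $\sigma_x^I$, $x\in I$. The set $\Sigma_\pm$ is the set of singularities of $m_\pm$, and its isolated points are simple poles of $m_\pm$.
\end{lemma}

\begin{proof}
Suppose that the spectral projection of $T_I$ for a closed interval not containing zero annihilates all $\delta_x^I$. Then its range lies in $\{0\}\oplus L^2(I;\dip)$, which $T_I$ maps into $H^1_0(I)\oplus\{0\}$. As the range is invariant, $T_I$ vanishes on it, and so it is trivial. This proves the first claim. The others follow from \eqref{eqnGdiag} and $G_{\R_+}(z,x,x)=s(z,x)c(z,x)+m_+(z)s(z,x)^2$, since for each $\lambda$ there is an $x>0$ with $s(\lambda,x)\neq0$.
\end{proof}

The coefficients can be read off from the Green's function near $z=0$. Set
\begin{align}\label{eqnP}
 P(x)=\frac14\int_\R\E^{-|x-y|}u(y)^2dy+\frac14\int_\R\E^{-|x-y|}d\mu(y),
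\end{align}
so that $2(P-P'')=u^2+\mu$.

\begin{lemma}\label{lemExp}
For every $x\in\R$ we have
\begin{align}\label{eqnMom}
 \int_\R\frac{d\sigma_x(\lambda)}{\lambda}=2u(x),\qquad \int_\R\frac{d\sigma_x(\lambda)}{\lambda^2}=2u(x)^2+4P(x).
\end{align}
In particular, the measures $\sigma_x$ determine $(u,\mu)$. If they all vanish on $(-\eps,\eps)$, then $|u|\leq1/(2\eps)$ and $\|\mu\|\leq\E/\eps^2$.
\end{lemma}

\begin{proof}
We may take $x=0$. The two integrals are $\spr{T\delta_0}{\delta_0}$ and $\|T\delta_0\|^2$. Here $T\delta_0=(g,\delta_0)$, where $g\in H^1(\R)$ solves $-g''+\frac14g=\omega\delta_0$. Differentiating, one checks that
\begin{align*}
 g(y)=\E^{-|y|/2}\Bigl(u(0)+u(y)+\sgn(y)\int_0^yu\Bigr).
\end{align*}
Hence $g(0)=2u(0)$ and $g'+\frac12\sgn(y)g=\E^{-|y|/2}(u'+\sgn(y)u)$. Two integrations by parts give
\begin{align*}
 \|g\|^2=g(0)^2+\int_\R\E^{-|y|}(u'+\sgn(y)u)^2dy=2u(0)^2+\int_\R\E^{-|y|}(2u^2+u'^2)\,dy.
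\end{align*}
It remains to add $\int\E^{-|y|}d\dip(y)$.
\end{proof}

We say that $(u_n,\mu_n)\to(u,\mu)$ in $\B$ if $\|\mu_n\|$ is bounded, $u_n\to u$ locally uniformly and $\mu_n\to\mu$ vaguely. Any sequence with bounded $\|\mu_n\|$ has a subsequence that converges in $\B$, by weak compactness and lower semicontinuity.

\begin{lemma}\label{lemGcont}
If $(u_n,\mu_n)\to(u,\mu)$ in $\B$, then $G_n(z,x,y)\to G(z,x,y)$ for all non-real $z$ and all $x,y\in\R$.
\end{lemma}

\begin{proof}
The functions $g_n=G_n(z,\cdot\,,y)$ are bounded in $H^1(\R)$ by $|z|/|\im z|$. Hence the $g_n^\qd$ are bounded in $L^2_{\mathrm{loc}}$, and by \eqref{eqnSys} also in $BV_{\mathrm{loc}}$. Any subsequence therefore has a further one along which $g_n$ converges locally uniformly to some $g\in H^1(\R)$ and $g_n^\qd$ converges strongly in $L^2_{\mathrm{loc}}$. As $u_n'\to u'$ weakly in $L^2_{\mathrm{loc}}$, we may pass to the limit in the definition of $g_n^\qd$ and in \eqref{eqnSys} with the point source. Thus $g=G(z,\cdot\,,y)$.
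\end{proof}

\begin{definition}
The class $\D$ consists of all pairs in $\B$ with
\begin{align*}
 \sum_{\lambda\in\Sigma_+\cap\R_-}\frac1{|\lambda|}+\sum_{\lambda\in\Sigma_-\cap\R_+}\frac1{\lambda}<\infty.
\end{align*}
\end{definition}

Nothing is assumed about the positive part of $\Sigma_+$ or the negative part of $\Sigma_-$. We will see that the choice of the base point zero is irrelevant.

\begin{proposition}\label{propEx}
Let $\omega$ be a real measure with $\sup_x|\omega|([x,x+1])<\infty$, whose negative part $\omega^-$ is finite on $\R_+$ and whose positive part is finite on $\R_-$. Then $\omega$ and $\dip=0$ are the coefficients of a pair in $\D$.
\end{proposition}

\begin{proof}
The function $u=\frac12\E^{-|\cdot|}\ast\omega$ is bounded and Lipschitz, so we get a pair in $\B$. For $I=\R_+$ we have $T_I\geq-\int_I\spr{\,\cdot\,}{\delta^I_x}\delta^I_x\,d\omega^-(x)$. The integral is a trace class operator, and hence so is the negative part of $T_I$. The argument for $\R_-$ is the same.
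\end{proof}

\section{A coupling problem}\label{secCP}

Let $\rho\in\M$. A pair of functions $F_-,F_+\in\cN$ with $F_\pm(z^\ast)=F_\pm(z)^\ast$ is said to solve the \emph{coupling problem with data $\rho$} if the following conditions hold.
\begin{enumerate}
\item[(C)] $F_\pm$ extends analytically across $\R_\mp\cup\{0\}$, and $[F_\pm]=F_\mp\,\rho$ on $\R_\pm$.
\item[(H)] $zF_-(z)F_+(z)$ is a Herglotz--Nevanlinna function.
\item[(N)] $F_-(0)=F_+(0)=1$.
\end{enumerate}
The problem is invariant under $z\mapsto-z$ if one also exchanges $F_-$ and $F_+$ and reflects $\rho$.

Throughout, $\eps>0$ is such that $\rho$ vanishes on $(-\eps,\eps)$. Then $F_\pm$ is analytic on $\Omega_\pm=\C\backslash\pm[\eps,\infty)$. Given a solution, set $G=F_-F_+$ and $\varphi=F_\mp$ on $\R_\pm$. Since $[G]=\varphi^2\rho$, conditions (H) and (N) give
\begin{align}\label{eqnGrep}
 G(z)=\beta+\int_\R\frac{\lambda}{\lambda-z}\,\varphi(\lambda)^2d\rho(\lambda),\qquad \beta\geq0,\qquad \beta+\int_\R\varphi^2d\rho=1.
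\end{align}
Let $G=G_-G_+$ be the factorization \eqref{eqnWH} from the appendix. By a \emph{canonical product} we mean a finite or infinite product $\prod(1-z/\nu)$ with real $\nu$, possibly repeated, and $\sum1/|\nu|<\infty$.

\begin{lemma}\label{lemFact}
Every solution has the form
\begin{align}\label{eqnFact}
 F_+=G_+\frac{\Pi_+}{\Pi_-},\qquad F_-=G_-\frac{\Pi_-}{\Pi_+},
\end{align}
where $\Pi_\pm$ is a canonical product with zeros in $\mp[\eps,\infty)$. In particular, $1/F_\pm\in\cN$.
\end{lemma}

\begin{proof}
The function $E=F_+/G_+=G_-/F_-$ is meromorphic in $\C$. Its zeros lie in $(-\infty,-\eps]$ and its poles in $[\eps,\infty)$. Both $E$ and $1/E$ belong to $\cN$. The first Fourier coefficient in the Poisson--Jensen formula is
\begin{align*}
 \frac1{\pi r}\int_0^{2\pi}\ln|E(r\E^{\I\vartheta})|\cos\vartheta\,d\vartheta=E'(0)-\sum_{|\nu|<r}\Bigl(\frac1{|\nu|}-\frac{|\nu|}{r^2}\Bigr),
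\end{align*}
where $\nu$ runs over all zeros and poles. The left-hand side tends to zero as $r\to\infty$, so $\sum1/|\nu|<\infty$ by monotone convergence. Let $\Pi_+$ and $\Pi_-$ be the canonical products over the zeros and over the poles. Then $E\,\Pi_-/\Pi_+$ is entire, zero-free and of exponential type zero. Hence it equals one.
\end{proof}

We call $\rho\in\M$ \emph{admissible} if it satisfies \eqref{eqnAdm}, that is, if $\int h(|\lambda|)^2d\rho(\lambda)<\infty$ for some canonical product $h$ with positive zeros. Such products can be built from
\begin{align*}
 k(z)=\frac{\sin^2\sqrt{3z}}{3z},\qquad 0\leq k(t)\leq\frac1{1+t}\quad\text{for }t\geq0.
\end{align*}
The bound is the inequality $\sin^{-2}a\geq a^{-2}+\frac13$.

\begin{remark}\label{remAdm}
Any $\rho\in\M$ carried by a set with summable reciprocals is admissible, since $h$ may vanish there. So is any $\rho\in\M$ with $\int\E^{-\alpha|\lambda|}d\rho<\infty$ for all $\alpha>0$. To see this, choose increasing $r_j\geq2^j$ with $\int_{|\lambda|>r_j}\E^{-2^{-j}|\lambda|}d\rho\leq2^{-j}$, and let $h(z)=\prod_jk(z/r_{j+1})^{n_j}$ with $n_j=\lceil2^{-j}r_{j+1}\rceil$. Then $h(t)^2\leq\E^{-2^{-j}t}$ for $r_j<t\leq r_{j+1}$.
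\end{remark}

\begin{lemma}\label{lemNec}
If the coupling problem with data $\rho$ has a solution, then $\rho$ is admissible.
\end{lemma}

\begin{proof}
Let $\nu$ run over the zeros of $\Pi_-\Pi_+$ and set
\begin{align*}
 h(z)=\Pi_-(z)\,\Pi_+(-z)\,k(z/\eps)\prod_\nu k(z/|\nu|)^2.
\end{align*}
This is a canonical product with positive zeros. For $t>0$ we have $|\Pi_\pm(\mp t)|\leq\Pi_\pm(\pm t)$, and the product over $\nu$ is at most $\Pi_+(t)^{-2}\Pi_-(-t)^{-2}$. With \eqref{eqnFact} and \eqref{eqnWHbounds} this gives
\begin{align*}
 |h(t)|\leq\frac{|\Pi_\mp(\pm t)|}{(1+t/\eps)\,\Pi_\pm(\pm t)}\leq|F_\mp(\pm t)|.
\end{align*}
Hence $\int h(|\lambda|)^2d\rho\leq\int\varphi^2d\rho\leq1$.
\end{proof}

Next we prove uniqueness, in a quantitative form.

\begin{theorem}\label{thmUniq}
The coupling problem has at most one solution. If $F_\pm$ and $\tilde F_\pm$ are solutions with data $\rho$ and $\tilde\rho$ such that $\E^{-\tau}\rho\leq\tilde\rho\leq\E^{\tau}\rho$, then the total variation of $\varphi^2\rho-\tilde\varphi^2\tilde\rho$ is at most $2\sqrt{2(\E^{\tau/2}-1)}$.
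\end{theorem}

\begin{proof}
Write $\tilde\rho=w\rho$ and set $g=\varphi$, $\tilde g=\sqrt w\,\tilde\varphi$. Both functions have norm at most one in $L^2(\rho)$. By (C), the mixed products have the jumps
\begin{align*}
 \nu_1:=[F_-\tilde F_+]=w^{\frac12\sgn\lambda}g\tilde g\,\rho,\qquad \nu_2:=[\tilde F_-F_+]=w^{-\frac12\sgn\lambda}g\tilde g\,\rho,
\end{align*}
which are finite measures. With $S_j(z)=\int\frac{\lambda}{\lambda-z}d\nu_j(\lambda)$, the functions
\begin{align*}
 \Phi_1=F_-\tilde F_+-S_1,\qquad \Phi_2=\tilde F_-F_+-S_2
\end{align*}
are entire. They lie in $\cN$ and so have exponential type zero. Set $a_j=\Phi_j(0)=1-\nu_j(\R)$.

We have $(\Phi_1+S_1)(\Phi_2+S_2)=G\tilde G$, and each of $G$, $\tilde G$, $S_1$, $S_2$ is bounded by a multiple of $|z|/|\im z|$. Hence
\begin{align*}
 \min_{j=1,2}\Bigl|\frac{\Phi_j(z)-a_j}{z}\Bigr|\leq\frac{C}{|\im z|}.
\end{align*}
By Theorem~\ref{thmdB}, one of the two functions is constant, say $\Phi_1\equiv a_1$.

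We claim that $\min(a_1,a_2)\leq(\beta\tilde\beta)^{1/2}$. This is clear if $a_1\leq0$, so let $a_1>0$. As $z\to\infty$ along the imaginary axis, $S_j\to0$, $G\to\beta$ and $\tilde G\to\tilde\beta$. Therefore $\Phi_2\to\beta\tilde\beta/a_1$ there. Being of type zero, $\Phi_2$ is then constant as well, and $a_1a_2=\beta\tilde\beta$. This proves the claim.

Since $a_j$ differs from $1-\int g\tilde g\,d\rho$ by at most $\E^{\tau/2}-1$, we get from \eqref{eqnGrep}
\begin{align*}
 \|g-\tilde g\|_{L^2(\rho)}^2+\bigl(\beta^{1/2}-\tilde\beta^{1/2}\bigr)^2=2\Bigl(1-\int_\R g\tilde g\,d\rho-(\beta\tilde\beta)^{1/2}\Bigr)\leq2(\E^{\tau/2}-1).
\end{align*}
The stated estimate follows from the Cauchy--Schwarz inequality. If $\rho=\tilde\rho$, then $g=\tilde g$ and $\beta=\tilde\beta=a_1$. Thus $F_-\tilde F_+=\beta+S_1=G=\tilde G$, which gives $\tilde F_+=F_+$ and $\tilde F_-=F_-$.
\end{proof}

For existence we must control the products $\Pi_\pm$ in terms of $\rho$ alone.

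\begin{lemma}\label{lemApriori}
Let $F_\pm$ solve the coupling problem with data $\rho$, and let $h$ be a canonical product with positive zeros such that $\int h(|\lambda|)^2d\rho\leq M^2$. Then
\begin{align}\label{eqnApriori}
 \frac{|h(z)G_+(z)|}{|\Pi_-(z)|}\leq(1+2M)\,d(z)\,|h(-z)|,\qquad d(z):=\sup_{\lambda\geq\eps}\frac{\lambda}{|\lambda-z|},
\end{align}
for all $z\in\Omega_+$ with $\re z\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eqnGrep} and the Cauchy--Schwarz inequality, the function
\begin{align*}
 S(z)=\int_{\R_+}\frac{\lambda}{\lambda-z}\,h(\lambda)F_-(\lambda)\,d\rho(\lambda)
\end{align*}
satisfies $|S|\leq Md$. By (C), the function $Q=hF_+-S$ is entire, and it has exponential type zero. Set $D(z)=h(-z)\Pi_+(z)$. All zeros of $D$ are negative, so $|D|\geq1$ in the closed right half-plane. On the imaginary axis we have $d=1$, $|G_+|\leq1$, $|\Pi_-|\geq1$ and $|h(z)|=|h(-z)|$. Therefore $|Q|\leq(1+M)|D|$ there. By the Phragm\'en--Lindel\"of principle, this bound holds in the whole right half-plane. Since $d\geq1$, we obtain $|hF_+|\leq(1+2M)\,d\,|D|$. Division by $|\Pi_+|$ gives the claim.
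\end{proof}

We say that $\rho_n\to\rho$ \emph{admissibly} if $\rho_n\to\rho$ vaguely, all $\rho_n$ vanish on a common interval $(-\eps,\eps)$, and $\sup_n\int h(|\lambda|)^2d\rho_n<\infty$ for one canonical product $h$ with positive zeros.

\begin{proposition}\label{propConv}
Suppose that $\rho_n\to\rho$ admissibly and that $F_{\pm,n}$ solve the coupling problems with data $\rho_n$. Then $F_{\pm,n}$ converges locally uniformly on $\Omega_\pm$, and the limit solves the coupling problem with data $\rho$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thmUniq}, it suffices to find a subsequence with these properties. Fix $t\in(0,\eps/2)$ with $h(t)\neq0$. As $G_{+,n}(t)\geq1$, the estimate \eqref{eqnApriori} gives
\begin{align*}
 \exp\Bigl(t\sum_\nu\frac1\nu\Bigr)\leq\frac1{\Pi_{-,n}(t)}\leq2(1+2M)\frac{h(-t)}{|h(t)|},
\end{align*}
where $\nu$ runs over the zeros of $\Pi_{-,n}$. So these sums are bounded. Along a subsequence, the measures with masses $1/\nu$ at the points $\nu$ converge weakly on $[\eps,\infty]$. Then $\Pi_{-,n}(z)\to\E^{-az}\Pi_-(z)$ locally uniformly, where $\Pi_-$ is a canonical product and $a\geq0$ is the limiting mass at infinity. We may also assume that the densities $\xi_n$ in \eqref{eqnWH} converge weakly-$\ast$, so that $G_{\pm,n}\to G_\pm$ locally uniformly on $\Omega_\pm$. In the limit, \eqref{eqnApriori} becomes
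\begin{align*}
 |\E^{az}|\leq(1+2M)\frac{|z|}{|\im z|}\Bigl|\frac{h(-z)\Pi_-(z)}{h(z)G_+(z)}\Bigr|
\end{align*}
for non-real $z$ with $\re z>0$. The last quotient lies in $\cN$. Integrating logarithms over the right half of the circle $|z|=r$, we find $2ar\leq o(r)$, so $a=0$. By symmetry we may assume that $\Pi_{+,n}$ also converges to a canonical product $\Pi_+$. Hence $F_{\pm,n}$ converges locally uniformly on $\Omega_\pm$ to $F_\pm=G_\pm\Pi_\pm/\Pi_\mp\in\cN$. Conditions (H) and (N) carry over.

To verify (C), fix $r>\eps$ with $\rho(\{r\})=0$. The functions
\begin{align*}
 A_n(z)=F_{+,n}(z)-\int_{(0,r)}\frac{\lambda}{\lambda-z}\,F_{-,n}(\lambda)\,d\rho_n(\lambda)
\end{align*}
are analytic in the disc $|z|<r$. Off the real axis they converge to the same expression formed with $F_\pm$ and $\rho$. In the disc we have $|A_n(z)|\leq C|\im z|^{-1}(1+|\Pi_{-,n}(z)|^{-1})$. Moreover, $\ln|\Pi_{-,n}|$ is bounded in $L^1$ of the disc, because the norm of $\ln|1-z/\nu|$ is at most $C/\nu$. So the subharmonic functions $\ln^+|A_n|$ are bounded in $L^1$, and hence locally uniformly bounded. By Vitali's theorem, the limit of $A_n$ is analytic in the disc. This proves (C) on $\R_+$, and the negative axis is treated by symmetry.
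\end{proof}

\section{The spectral measure}\label{secSM}

For $\rho\in\M$ and $x\in\R$, let $d\rho^x(\lambda)=\E^{x\sgn\lambda}d\rho(\lambda)$. The following theorem takes the place of singular Weyl--Titchmarsh theory. It also shows that the summability condition in the definition of $\D$ is forced by the construction.

\begin{theorem}\label{thmDirect}
A pair in $\B$ belongs to $\D$ if and only if there are $\rho\in\M$ and functions $f_\pm(z,x)$ with the following two properties.
\begin{enumerate}
\item[(i)] $G(z,x,y)=f_-(z,x)f_+(z,y)$ for all non-real $z$ and all $x\leq y$.
\item[(ii)] For each $x\in\R$, the functions $\E^{\pm x/2}f_\pm(\,\cdot\,,x)$ solve the coupling problem with data $\rho^x$.
\end{enumerate}
In this case $\rho$ and $f_\pm$ are unique, and the zeros of $f_\pm(\,\cdot\,,0)$ on $\R_\mp$ are precisely the points of $\Sigma_\pm\cap\R_\mp$.
\end{theorem}

\begin{proof}
Note that the jump relation in (ii) reads
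\begin{align}\label{eqnJump}
 [f_\pm(\,\cdot\,,x)]=f_\mp(\,\cdot\,,x)\,\rho\quad\text{on }\R_\pm.
\end{align}
Note also that \eqref{eqnGreen} implies
\begin{align}\label{eqnWron}
 f_+(z,x)f_-(z,y)-f_-(z,x)f_+(z,y)=c(z,x)s(z,y)-s(z,x)c(z,y)
\end{align}
whenever $f_\pm(z,x)=f_\pm(z,0)\psi_\pm(z,x)$ and $f_-(z,0)f_+(z,0)=G(z,0,0)$.

\emph{Construction.} Let the pair lie in $\D$. Factorize $G(\,\cdot\,,0,0)=G_-G_+$ as in \eqref{eqnWH}, let $\Pi_\pm$ be the canonical product over $\Sigma_\pm\cap\R_\mp$, and set
\begin{align*}
 f_\pm(z,x)=G_\pm(z)\frac{\Pi_\pm(z)}{\Pi_\mp(z)}\psi_\pm(z,x).
\end{align*}
Then (i) and \eqref{eqnWron} hold, (H) is satisfied, and $f_\pm(0,x)=\E^{\mp x/2}$. By Lemma~\ref{lemSpec}, $f_\pm(\,\cdot\,,x)$ is analytic across $\R_\mp\cup\{0\}$, and $f_\pm(\lambda,\cdot\,)$ is a non-trivial solution for every $\lambda\in\R_\mp$.

Given $\lambda_0>0$, choose $y$ with $f_-(\lambda_0,y)\neq0$. By \eqref{eqnWron}, the function
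\begin{align*}
 f_+(z,x)-\frac{f_-(z,x)}{f_-(z,y)^2}\,G(z,y,y)
\end{align*}
is analytic near $\lambda_0$ for every $x$. So \eqref{eqnJump} holds near $\lambda_0$ with the positive measure $\rho=f_-(\,\cdot\,,y)^{-2}\sigma_y$. Since \eqref{eqnJump} for all $x$ determines $\rho$, these local definitions are consistent. Treating $\R_-$ in the same way, we obtain $\rho\in\M$.

It remains to show that $f_\pm(\,\cdot\,,x)\in\cN$. This is clear for $x=0$, and by symmetry we may assume $x>0$. Suppressing $z$ and $x$, we have
\begin{align*}
 \psi_+=\frac{G(z,0,x)}{G(z,0,0)},\qquad \psi_-=\psi_++\frac{s}{G(z,0,0)},\qquad s\,\psi_+=G_{\R_+}(z,x,x)=:g.
\end{align*}
So $\psi_+\in\cN$, and it suffices to prove that $s$ has exponential type zero. The first and last formula show that $s$ has only real zeros and is of bounded type in both half-planes. Let $n(r)=o(r)$ be the number of zeros of $\Pi_+$ in $[-r,0)$. The Herglotz--Nevanlinna function $zg$ is meromorphic near $\R_-$, with poles among these zeros, and it increases strictly between its poles. Hence $\Pi_+g=s\cdot\Pi_+\psi_+$ has at most $2n(r)+1$ zeros in $[-r,0)$. Since $\Pi_+\psi_+$ is analytic near $\R_-$, the same bound holds for $s$. By Theorem~\ref{thmKL}, the type of $s$ is zero.

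\emph{The converse.} Suppose that (i) and (ii) hold. For non-real $z$, the numbers $f_\pm(z,x)$ are non-zero, and comparing (i) with \eqref{eqnGreen} gives $f_\pm(z,x)=f_\pm(z,0)\psi_\pm(z,x)$. So $m_\pm$ is meromorphic near $\R_\mp$, with poles among the zeros of $f_\pm(\,\cdot\,,0)$. By Lemmas~\ref{lemSpec} and~\ref{lemFact}, the pair lies in $\D$.

\emph{Uniqueness.} We first show that (i) and (ii) force $f_\pm(\lambda,\cdot\,)\not\equiv0$ for $\lambda\in\R_\mp$. Suppose that $f_+(\lambda,\cdot\,)\equiv0$ for some $\lambda<0$. Then the density in \eqref{eqnJump} has a zero at $\lambda$, so $f_-(\lambda+\I\eta,x)$ stays bounded as $\eta\to0$ for every $x$. Now \eqref{eqnWron} with $x=0$ yields $s(\lambda,\cdot\,)\equiv0$, which is absurd. The other sign is analogous.

Let $\tilde f_\pm$ and $\tilde\rho$ be a second choice. The quotient $E(z)=\tilde f_+(z,x)/f_+(z,x)=f_-(z,x)/\tilde f_-(z,x)$ does not depend on $x$. Choosing $x$ suitably near each real point, we see that $E$ and $1/E$ are entire. As $E\in\cN$ by Lemma~\ref{lemFact} and $E(0)=1$, we get $E\equiv1$. Then \eqref{eqnJump} gives $\tilde\rho=\rho$. The claim about the zeros follows from the construction.
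\end{proof}

We call $\rho$ the \emph{spectral measure} of the pair. Properties (i) and (ii) behave well under translations: the translate of a pair in $\D$ with first component $u(\,\cdot\,+x)$ lies in $\D$, and its spectral measure is $\rho^x$. Consequently,
\begin{align}\label{eqnZeros}
 \Sigma(x+\R_\pm)\cap\R_\mp=\{\lambda\in\R_\mp \,|\, f_\pm(\lambda,x)=0\}
\end{align}
for every $x$. With $\varphi(\lambda,x)=f_\mp(\lambda,x)$ for $\lambda\in\R_\pm$, we furthermore have
\begin{align}\label{eqnSigma}
 [G(\,\cdot\,,x,y)]=\varphi(\,\cdot\,,x)\varphi(\,\cdot\,,y)\,\rho,\qquad\sigma_x=\varphi(\,\cdot\,,x)^2\rho.
\end{align}
Since $\varphi(\lambda,\cdot\,)$ is a non-trivial solution, Lemma~\ref{lemSpec} shows that $\Sigma(\R)=\supp\rho$. Thus $\rho$ is the measure in the eigenfunction expansion with respect to the solutions $\varphi(\lambda,\cdot\,)$. These are normalized from the left for positive $\lambda$ and from the right for negative $\lambda$.

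\section{Solution of the inverse problem}\label{secIP}

We start from the known finite dimensional case. Call a pair a \emph{multi-peakon} if $\omega$ and $\dip$ are finitely supported measures. Then the solutions $\phi_\pm(z,x)$ that equal $\E^{\mp x/2}$ near $\pm\infty$ are polynomials in $z$. Their Wronskian is $W(z)=\prod_{\lambda\in\Sigma}(1-z/\lambda)$, where $\Sigma=\Sigma(\R)$ is finite, and $\phi_-(\lambda,\cdot\,)=b_\lambda\phi_+(\lambda,\cdot\,)$ for $\lambda\in\Sigma$. Eckhardt and Kostenko \cite[Section~4]{EK14}, following Krein and Langer, proved that every finite set $\Sigma\subset\R\backslash\{0\}$ and all positive values of the numbers $|b_\lambda|$ arise from a unique multi-peakon.

Let $W_\pm$ be the part of the product $W$ with $\lambda\in\R_\pm$. Then $f_\pm=\phi_\pm/W_\pm$ have the properties in Theorem~\ref{thmDirect}, and a computation of residues gives
\begin{align}\label{eqnMP}
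 \rho(\{\lambda\})=\Bigl|\frac{W_\mp(\lambda)}{\lambda W_\pm'(\lambda)}\Bigr|\,|b_\lambda|^{\mp1},\qquad\lambda\in\Sigma\cap\R_\pm.
\end{align}
Hence every finitely supported $\rho\in\M$ is the spectral measure of a multi-peakon.

\begin{theorem}\label{thmMain}
The map $(u,\mu)\mapsto\rho$ is a bijection from $\D$ onto the set of admissible measures. Its inverse takes admissibly convergent sequences to sequences that converge in $\B$. The pair is recovered from \eqref{eqnMom}, where $\sigma_x=[F_-F_+]$ and $F_\pm$ is the solution of the coupling problem with data $\rho^x$.
\end{theorem}

\begin{proof}
Spectral measures are admissible by Theorem~\ref{thmDirect} and Lemma~\ref{lemNec}. By Theorem~\ref{thmUniq}, the measure $\rho$ determines all $\sigma_x$ as stated. Lemma~\ref{lemExp} then shows that the map is injective.

Now let $(u_n,\mu_n)\in\D$ have spectral measures $\rho_n$ that converge admissibly to some $\rho$. By \eqref{eqnSigma} and Lemma~\ref{lemExp}, the norms $\|\mu_n\|$ are bounded. Let $(u,\mu)\in\B$ be the limit of a subsequence. For each $x$ we have $\rho_n^x\to\rho^x$ admissibly. By Proposition~\ref{propConv}, the functions $f_{\pm,n}(\,\cdot\,,x)$ converge to functions $f_\pm(\,\cdot\,,x)$ with property (ii) of Theorem~\ref{thmDirect}. By Lemma~\ref{lemGcont}, they have property (i) for the pair $(u,\mu)$. So this pair lies in $\D$ and has spectral measure $\rho$. By injectivity, the whole sequence converges to it.

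For surjectivity it remains to approximate an admissible $\rho$ admissibly by finitely supported measures $\rho_n$. Divide $\{\eps\leq|\lambda|\leq n\}$ into finitely many intervals of length at most $1/n$. Move the mass of each interval to a point of its closure where $h(|\lambda|)^2$ is minimal, and discard the remaining mass. Then $\rho_n\to\rho$ vaguely and $\int h(|\lambda|)^2d\rho_n\leq\int h(|\lambda|)^2d\rho$.
\end{proof}

In particular, by Remark~\ref{remAdm}, every closed subset of $\R$ that does not contain zero is the spectrum of a pair in $\D$.

\begin{theorem}\label{thmStab}
Suppose that the spectral measures of two pairs in $\D$ vanish on $(-\eps,\eps)$ and satisfy $\E^{-\tau}\rho\leq\tilde\rho\leq\E^\tau\rho$. Then
\begin{align}\label{eqnStab}
 \sup_{x\in\R}|u(x)-\tilde u(x)|\leq\frac{\sqrt{2(\E^{\tau/2}-1)}}{\eps}.
\end{align}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thmUniq} to $\rho^x$ and $\tilde\rho^x$, and use the first formula in \eqref{eqnMom}.
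\end{proof}

The order $\sqrt\tau$ in \eqref{eqnStab} is optimal as $\tau\to0$. Indeed, let $u$ be a tent function of width $2\tau$ and height $\sqrt\tau$, let $\dip=0$, and take for $\tilde u$ the translate by $\tau$. Then $\tilde\rho=\rho^\tau$, and the norm of $T$ stays bounded as $\tau\to0$.

Let us return to equation \eqref{eqnSL} on an interval $(a,b)$, with $1/p$, $q$, $r$ locally integrable and $q\not\equiv0$. Suppose that $r\leq0$ near $a$ and $r\geq0$ near $b$. Suppose also that zero is not in the spectrum, in the sense that
\begin{align}\label{eqnGap}
 \Bigl|\int_a^br|y|^2\Bigr|\leq C\int_a^bp|y'|^2+q|y|^2
\end{align}
for all locally absolutely continuous $y$ with compact support. Let $w_a$ and $w_b$ be positive solutions for $z=0$ that are principal at $a$ and at $b$, with $p(w_a'w_b-w_aw_b')=1$. Then $\eta=\ln(w_a/w_b)$ is an increasing homeomorphism of $(a,b)$ onto $\R$. The substitution $y=\sqrt{w_aw_b}\,f\circ\eta$ turns \eqref{eqnSL} into \eqref{eqnDE}, where $\dip=0$ and $\omega$ is the image of the measure $rw_aw_b\,dx$ under $\eta$. Testing \eqref{eqnGap} with translates of a bump function $f$ shows that Proposition~\ref{propEx} applies. Thus \eqref{eqnSL} has a spectral measure $\rho$. Changing the choice of $w_a$ and $w_b$ only replaces it by some $\rho^x$.

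\begin{corollary}
If two such equations have the same spectral measure, then there are an increasing homeomorphism $\zeta:(a_1,b_1)\to(a_2,b_2)$ and a positive function $\kappa$ such that the Liouville transform $y\mapsto\kappa\cdot y\circ\zeta$ maps the solutions of the second equation onto those of the first, for every $z\in\C$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmMain}, both equations lead to the same $\omega$. It remains to compose the two substitutions.
\end{proof}

\section{Weights with one turning point}

We say that a pair in $\B$ has \emph{one turning point} $x_0\in[-\infty,\infty]$ if $\omega\leq0$ on $(-\infty,x_0)$, $\omega\geq0$ on $(x_0,\infty)$, and $\dip$ vanishes on both intervals. This is McKean's sign condition \cite{Mc04} for the absence of wave breaking in forward time, here with a possible point mass of $\dip$ at $x_0$.

The operator $\pm T_I$ is non-negative if and only if $\dip(I)=0$ and $\pm\omega\geq0$ on $I$. Hence $x_0$ is a turning point if and only if
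\begin{align}\label{eqnTurn}
 \Sigma((-\infty,x_0))\subseteq\R_-\quad\text{and}\quad\Sigma((x_0,\infty))\subseteq\R_+.
\end{align}
In particular, every pair in $\B$ with one finite turning point lies in $\D$.

For $\rho\in\M$, let $\gamma(\rho)\in[0,\infty]$ be the norm of the integral operator from $L^2(\R_+;\rho)$ to $L^2(\R_-;\rho)$ with kernel
\begin{align*}
 \frac{\sqrt{|\lambda\kappa|}}{\lambda-\kappa},\qquad\kappa<0<\lambda.
\end{align*}
Clearly $\gamma(\rho^x)=\gamma(\rho)$.

\begin{theorem}\label{thmTurn}
A pair in $\D$ has one turning point if and only if its spectral measure satisfies $\gamma(\rho)\leq1$.
\end{theorem}

\begin{proof}
Let $x_0$ be a turning point. If it is infinite, then $\rho$ lives on one half-axis and $\gamma(\rho)=0$. Otherwise we may assume $x_0=0$. Then $\Pi_\pm\equiv1$ and $F_\pm:=f_\pm(\,\cdot\,,0)=G_\pm$. Thus $\varphi=\varphi(\,\cdot\,,0)$ is positive, and \eqref{eqnRep} applied to $G_\pm$ gives
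\begin{align*}
 F_\pm(z)=\beta_\pm+\int_{\R_\pm}\frac{\lambda}{\lambda-z}\,\varphi(\lambda)\,d\rho(\lambda),\qquad\beta_\pm\geq0.
\end{align*}
Evaluating this on $\R_\mp$, we find $L\varphi\leq\varphi$, where
\begin{align*}
 L\varphi(\kappa)=\int_{\lambda\kappa<0}\frac{|\lambda|}{|\lambda|+|\kappa|}\,\varphi(\lambda)\,d\rho(\lambda).
\end{align*}
Now Schur's test with the function $\sqrt{|\lambda|}\,\varphi(\lambda)$ yields $\gamma(\rho)\leq1$.

For the converse, suppose first that $\rho$ has compact support and $\gamma(\rho)<1$. After conjugation with $\sqrt{|\lambda|}$, the operator $L$ has norm $\gamma(\rho)$ in $L^2(\rho)$. So the Neumann series gives a positive solution $\chi\in L^2(\rho)$ of $\chi=1+L\chi$. The functions
\begin{align*}
 F_\pm(z)=1+\int_{\R_\pm}\frac{\lambda}{\lambda-z}\,\chi(\lambda)\,d\rho(\lambda)
\end{align*}
lie in $\cN$ and satisfy (C). For $\vartheta=\arg z\in(0,\pi)$ we have $0\leq\arg F_+(z)<\pi-\vartheta$ and $-\vartheta<\arg F_-(z)\leq0$, so they satisfy (H) too. Hence $F_\pm/F_\pm(0)$ solve the coupling problem with data $\rho^{x_0}$, where $\E^{x_0}=F_-(0)/F_+(0)$. By uniqueness, $f_\pm(\,\cdot\,,x_0)$ is a multiple of $F_\pm$ and has no zeros on $\R_\mp$. Now \eqref{eqnZeros} gives \eqref{eqnTurn}.

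In general, let $\rho_n$ be the restriction of $(1-1/n)\rho$ to $[-n,n]$. The corresponding pairs have turning points $x_n$, and we may assume that $x_n\to x_0\in[-\infty,\infty]$. If $x>x_0$, then $f_{+,n}(\,\cdot\,,x)$ has no zeros in $\Omega_+$ for large $n$. By Proposition~\ref{propConv} and Hurwitz's theorem, the same is true of $f_+(\,\cdot\,,x)$. So $\omega\geq0$ and $\dip=0$ on $(x,\infty)$ for every $x>x_0$. The left side is analogous.
\end{proof}

If $\rho\in\M$ charges both half-axes and $\gamma(\rho)<\infty$, then applying the operator and its adjoint to indicator functions shows that $\int|\lambda|^{-1}d\rho<\infty$. So $\rho$ is admissible by Remark~\ref{remAdm}, and we obtain the following description without any growth condition.

\begin{corollary}
The pairs in $\B$ that have one turning point and spectrum of both signs correspond bijectively to the measures $\rho\in\M$ with $0<\gamma(\rho)\leq1$.
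\end{corollary}

\section{The Camassa--Holm equation}

As in \cite{Ec17,EK23}, we write the conservative Camassa--Holm equation as the system
\begin{align}\label{eqnCH}
 u_t+uu_x+P_x=0,\qquad\mu_t+(u\mu)_x=(u^3-2Pu)_x,
\end{align}
with $P$ given by \eqref{eqnP}. A global weak solution is a continuous curve in $\B$, defined for all $t\in\R$, that satisfies \eqref{eqnCH} in the sense of distributions. It is known that multi-peakons with fixed spectrum and $|b_\lambda(t)|=\E^{t/(2\lambda)}|b_\lambda(0)|$ form global weak solutions; see \cite[Section~5]{EK14} and \cite[Section~4]{Ec17}. They are the conservative multi-peakon solutions.

\begin{theorem}\label{thmCH}
Given a pair in $\D$ whose spectral measure $\rho$ vanishes on $(-\eps,\eps)$, let $(u(t),\mu(t))$ be the pair in $\D$ with spectral measure
\begin{align}\label{eqnFlow}
 d\rho_t(\lambda)=\E^{-\frac{t}{2|\lambda|}}\,d\rho(\lambda),\qquad t\in\R.
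\end{align}
This curve is a global weak solution of \eqref{eqnCH} with $\|\mu(t)\|\leq\E/\eps^2$. It is a limit of conservative multi-peakon solutions, in $\B$ at every time, and it has the following properties.
\begin{enumerate}
\item[(i)] If two initial pairs satisfy the assumptions of Theorem~\ref{thmStab}, then \eqref{eqnStab} holds at all times.
\item[(ii)] The solution has one turning point at time $t$ if and only if $\gamma(\rho_t)\leq1$. This property persists at all later times.
\item[(iii)] The solution converges to $(0,0)$ in $\B$ as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The factor in \eqref{eqnFlow} is continuous and bounded on $|\lambda|\geq\eps$, locally uniformly in $t$. So $\rho_t$ is admissible, and the curve is continuous by Theorem~\ref{thmMain}. The bound on $\|\mu(t)\|$ comes from Lemma~\ref{lemExp}.

Let $\rho_n$ be the finitely supported approximations from the proof of Theorem~\ref{thmMain}. By \eqref{eqnMP}, the pairs $(u_n(t),\mu_n(t))$ with spectral measures $\rho_{n,t}$ are conservative multi-peakon solutions. For each $t$ we have $\rho_{n,t}\to\rho_t$ admissibly, so these pairs converge to $(u(t),\mu(t))$ in $\B$. Then $P_n(t)\to P(t)$ pointwise as well. By Lemma~\ref{lemExp}, the quantities $u_n$, $P_n$ and $\|\mu_n\|$ are bounded uniformly in $n$, $x$ and $t$. Writing $uu_x=(u^2/2)_x$, we may pass to the limit in the weak form of \eqref{eqnCH} by dominated convergence.

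Property (i) holds because the density of $\tilde\rho_t$ with respect to $\rho_t$ does not depend on $t$. Property (ii) is Theorem~\ref{thmTurn}, together with the fact that $\rho_t$ decreases in $t$. Property (iii) holds because $\rho_t\to0$ admissibly along any sequence $t\to+\infty$.
\end{proof}

Thus \eqref{eqnFlow} is the unique extension of the multi-peakon flow to $\D$ that is continuous with respect to admissible convergence of the spectral measures. We do not address uniqueness among all weak solutions.

Theorem~\ref{thmCH} applies, for instance, when $\omega$ differs by a finite signed measure from a step function with values $\kappa_-\leq0$ on $\R_-$ and $\kappa_+\geq0$ on $\R_+$. The symmetry $(x,t)\mapsto(-x,-t)$ of \eqref{eqnCH} gives the same results for the opposite arrangement of signs, where two non-decaying streams run into each other.

\appendix

\section{Facts from function theory}

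We collect here the classical results that were used above; see \cite{dB68,Le96,RR94}.

The algebra $\cN$ contains every function bounded by $C(1+|z|^N)/|\im z|$. In particular, it contains all non-zero Herglotz--Nevanlinna functions and their reciprocals. By the Poisson--Jensen formula, an entire function lies in $\cN$ if and only if it has exponential type zero. If such a function has only real zeros, then its reciprocal lies in $\cN$ too, by Jensen's formula. This applies to canonical products. The Phragm\'en--Lindel\"of principle says that a function of exponential type zero in a half-plane is bounded by its supremum on the boundary. Hence an entire function of type zero that is bounded on a line is constant.

Suppose that $zG(z)$ is a Herglotz--Nevanlinna function, that $G$ is analytic across $(-\eps,\eps)$, and that $G(0)=1$. Then $\sigma=[G]$ is a positive measure, and
\begin{align}\label{eqnRep}
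 G(z)=\beta+\int_\R\frac{\lambda}{\lambda-z}\,d\sigma(\lambda),\qquad\beta\geq0,\qquad\beta+\sigma(\R)=1.
\end{align}
In particular, $|G(z)|\leq|z|/|\im z|$, and $G$ is positive on $(-\eps,\eps)$. The exponential representation of $zG(z)$ gives a function $\xi$ with $0\leq\xi\leq1$ such that
\begin{align}\label{eqnWH}
 G=G_-G_+,\qquad G_\pm(z)=\exp\biggl(\int_{\pm[\eps,\infty)}\frac{z\,\xi(\lambda)}{|\lambda|(\lambda-z)}\,d\lambda\biggr).
\end{align}
The factor $G_\pm$ is analytic and zero-free on $\C\backslash\pm[\eps,\infty)$. Moreover, $zG_\pm(z)$ is again a Herglotz--Nevanlinna function, so that \eqref{eqnRep} applies to $G_\pm$. Inspecting the integrand, one finds
\begin{align}\label{eqnWHbounds}
 |G_\pm(\I y)|\leq1,\qquad G_\pm(\pm t_0)\geq1,\qquad G_\pm(\mp t)\geq\frac1{1+t/\eps}
\end{align}
for $y\in\R$, $0\leq t_0<\eps$ and $t\geq0$.

The next result is de Branges' version \cite[Lemma~8]{dB68} of a theorem of Heins.

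\begin{theorem}\label{thmdB}
Let $\Psi_1$ and $\Psi_2$ be entire functions of exponential type zero such that $\min(|\Psi_1(z)|,|\Psi_2(z)|)\leq C/|\im z|$ for all non-real $z$. Then $\Psi_1$ or $\Psi_2$ vanishes identically.
\end{theorem}

The last one combines Krein's theorem with the theorem of Cartwright and Levinson \cite[Lectures~16 and~17]{Le96}.

\begin{theorem}\label{thmKL}
Let $\Psi\not\equiv0$ be a real entire function with only real zeros that is of bounded type in both half-planes. Then $\Psi$ has finite exponential type $\tau$, and it has $\tau r/\pi+o(r)$ zeros in each of the intervals $[-r,0]$ and $[0,r]$.
\end{theorem}

\end{document}
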